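\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\fin}{\hfill$\diamondsuit$\medskip}

\title{Nash-type equilibria on Riemannian manifolds:\\ curvature-free stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stability of Nash-Stampacchia equilibria is studied for games whose gradient field is $\mu$-strongly monotone and $L$-Lipschitz on closed geodesic convex strategy sets. On every complete Riemannian manifold, a step based on parallel transport converges for the whole Euclidean range of step sizes and with the exact Euclidean rate. On every Hadamard manifold, an iteration with memory reduces the residual by a factor $\varepsilon$ with $O(\kappa\log\log\kappa\,\log(1/\varepsilon))$ evaluations of the field, where $\kappa=L/\mu$. The constant is absolute, and the bound exceeds the Euclidean lower bound only by the factor $\log\log\kappa$. Merely monotone games are treated as well. The dynamical systems based on the metric projection do not share these properties: on a product of two hyperbolic planes they may diverge for every step size.
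\end{abstract}

\tableofcontents

\section{Introduction}

In a non-cooperative game in the sense of Nash \cite{Nash}, each of $n$ players selects a strategy $p_i$ from a set $K_i$ and suffers a loss $f_i(p)$ depending on the profile $p=(p_1,\dots,p_n)\in K=K_1\times\dots\times K_n$. The profile is a {\it Nash equilibrium point} if no player can lower his or her loss by acting alone. For convex strategy sets in Euclidean spaces, the stability of equilibria is governed by the field of partial gradients
$$F=({\rm grad}_{p_1}f_1,\dots,{\rm grad}_{p_n}f_n),$$
see Rosen \cite{Rosen}, and Facchinei and Pang \cite{FP}. If $F$ is $\mu$-strongly monotone and $L$-Lipschitz, the equilibrium is unique and the projected gradient iteration converges to it for all step sizes $0<\alpha<2\mu/L^2$. Moreover, with $\kappa=L/\mu$, the extragradient method reduces the error by a factor $\varepsilon$ with $O(\kappa\log(1/\varepsilon))$ evaluations of $F$. In large dimension no first-order method does better, see Zhang, Hong and Zhang \cite{ZHZ}. The purpose of this paper is to determine how much of this picture survives on curved strategy sets when no bound on the size of the curvature is available.

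The Riemannian theory was set up by Krist\'aly \cite{K}. For geodesic convex sets $K_i\subset M_i$ he introduced the {\it Nash-Stampacchia equilibrium points}, i.e., the points $p\in K$ with
$$\la F(p),\exp_p^{-1}q\ra\geq0\quad\mbox{for all }q\in K.$$
When the $M_i$ are Hadamard manifolds, these are the fixed points of $A_\alpha(p)=P_K(\exp_p(-\alpha F(p)))$, where $P_K$ is the metric projection. His stability theorem \cite[Theorem 4.4]{K} concerns the systems
\begin{equation}\label{old}
p_{k+1}=A_\alpha(P_K(p_k))\qquad\mbox{and}\qquad \dot\eta=\exp_\eta^{-1}A_\alpha(P_K(\eta)).
\end{equation}
It states that both converge exponentially to a unique equilibrium provided that, for some $0<\rho<1$,
$$
d\big(\exp_p(-\alpha F(p)),\exp_q(-\alpha F(q))\big)\leq(1-\rho)\,d(p,q)\quad\mbox{for all }p,q\in K.\leqno{(H_K^{\alpha,\rho})}
$$
Thus the contraction property is itself the hypothesis; it is derived from strong monotonicity only in the flat case. The non-positivity of the curvature enters through the projection, and in view of \cite[Theorem 5.1]{K} Hadamard manifolds were proposed there as the optimal framework.

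Since then, {\it existence} results have been obtained on general manifolds, see Li, Wang, L\'opez and Yao \cite{LWLY}, who build on Li and Yao \cite{LY}. Concerning {\it stability}, the closest results known to us are the following; $\widetilde O$ hides logarithms, and $\zeta\geq1$ denotes a factor that grows with the size of the domain and of the negative curvature.
\begin{itemize}
\item Without constraints, Cai, Jordan, Lin, Oikonomou and Vlatakis-Gkaragkounis \cite{CJLOV} obtained the curvature-free bound $\widetilde O(\kappa^2)$ on complete manifolds; see also \cite{BCDJ}. They explicitly leave aside strategy sets with boundary. The unconstrained methods of Hu et al.\ \cite{Hu} and of Mart\'inez-Rubio, Roux and Pokutta \cite{MRP} are linear in $\kappa$, but their bounds contain powers of $\zeta$.
\item With constraints, on Hadamard manifolds with curvature bounded below, the linear convergence of the projected gradient method for one player was proved in \cite{MRCP}. For two-player zero-sum games, Roux, Mart\'inez-Rubio and Pokutta \cite{RMP} reached $\widetilde O(\kappa)$ gradient evaluations, with $\zeta$ occurring in the hidden logarithms.
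\end{itemize}

Our first result removes both the curvature assumption and hypothesis $(H_K^{\alpha,\rho})$ from the stability theorem. To this end we replace $A_\alpha$ by the step $p\mapsto q$ defined by
\begin{equation}\label{step}
\exp_q^{-1}p-\alpha\,\Gamma_p^qF(p)\in N_K(q),
\end{equation}
where $\Gamma_p^q$ is the parallel transport and $N_K(q)$ is the normal cone. In a Euclidean space this is the projected gradient step. On {\it every complete Riemannian manifold} it converges for all $0<\alpha<2\mu/L^2$ with the ratio $(1-2\alpha\mu+\alpha^2L^2)^{1/2}$, and the associated continuous system converges like $e^{-\mu t}$ (see Theorem \ref{main1}). The range and both rates are sharp. We also show that $(H_K^{\alpha,\rho})$ implies strong monotonicity, which answers the question raised in \cite[Remark 4.5]{K}.

The best choice of $\alpha$ in (\ref{step}) leads to $O(\kappa^2\log(1/\varepsilon))$ evaluations. Our second and principal result lowers this, on {\it every Hadamard manifold}, to
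$$O\big(\kappa\,\log\log\kappa\,\log(1/\varepsilon)\big)$$
(see Theorem \ref{main2}). The number of players, the losses and the closed geodesic convex strategy sets are arbitrary, and no geometric quantity appears in the method or in the bound. The main tool is an iteration which averages the present point with those visited $1,2,4,\dots$ steps earlier, and which tolerates relative errors of order $1/\log^2\kappa$ (see Proposition \ref{memory}). We deduce a corresponding bound for merely monotone games, and a fully explicit method with $O(\kappa\log^2\kappa\,\log(1/\varepsilon))$ evaluations for unconstrained ones.

It is natural to ask whether the change of dynamics was necessary. It was: we construct a strongly monotone Lipschitz game on a product of two hyperbolic planes for which both systems (\ref{old}) have exponentially diverging orbits, whatever the value of $\alpha>0$ (see Theorem \ref{diverge}).

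Two limitations should be stated. First, we do not know whether the factor $\log\log\kappa$ can be removed, or whether a bound almost linear in $\kappa$ holds beyond Hadamard manifolds. Second, as in the gradient complexity bound of \cite{RMP}, we count evaluations of $F$. Solving (\ref{step}) requires no further evaluation, but we do not estimate the cost of this geometric problem.

The paper is organized as follows. In \S\ref{s2} we fix the notation and prove the needed facts on variational inequalities. General complete manifolds are treated in \S\ref{s3}, and Hadamard manifolds in \S\ref{s4}. The divergence of the projected systems is proved in \S\ref{s5}, and \S\ref{s6} contains examples.

\section{Preliminaries: geodesic convex sets and variational inequalities on Riemannian manifolds}\label{s2}

\noindent 2.1. {\bf Elements from Riemannian geometry.} Throughout, $M$ is a complete, connected, finite-dimensional Riemannian manifold with distance $d$, and $K\subset M$ is non-empty, closed and {\it geodesic convex}. This means that any $p,q\in K$ are joined by exactly one minimizing geodesic $\gamma_{p,q}:[0,1]\to M$, and that its image lies in $K$. We put $\exp_p^{-1}q=\dot\gamma_{p,q}(0)$ and denote by $\Gamma_p^q$ the parallel transport along $\gamma_{p,q}$, so that $\Gamma_p^q\exp_p^{-1}q=-\exp_q^{-1}p$. A limit of minimizing geodesics is minimizing; by uniqueness, all these objects depend continuously on $(p,q)\in K\times K$.

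If $\eta_1,\eta_2$ are locally Lipschitz curves in $K$, then for almost every $t$,
\begin{equation}\label{first}
\frac{d}{dt}\,\frac12d^2(\eta_1,\eta_2)=-\la\dot\eta_1,\exp_{\eta_1}^{-1}\eta_2\ra-\la\dot\eta_2,\exp_{\eta_2}^{-1}\eta_1\ra.
\end{equation}
Indeed, the energy of a smooth variation of $\gamma_{p,q}$ with free endpoints is a smooth majorant of $\frac12d^2$ touching it at $(p,q)$, and the first variation formula applies.

For $z_1,\dots,z_I\in K$ and $t$ in the standard simplex of $\R^I$, we define the {\it iterated mean} $\sigma(t;z_1,\dots,z_I)\in K$ by induction. It equals $z_I$ if $t_I=1$, and otherwise it equals $\gamma_{z_I,z'}(1-t_I)$, where $z'$ is the iterated mean of $z_1,\dots,z_{I-1}$ with the weights $t_j/(1-t_I)$. It is continuous in $t$, and it belongs to every geodesic convex set containing the points $z_j$ with $t_j>0$.

On a Hadamard manifold, the distance between two geodesics is a convex function of the parameter, see \cite[Proposition II.2.2]{BH}. By induction, this gives
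\begin{equation}\label{mean}
d\big(\sigma(t;z_1,\dots,z_I),\sigma(t;z_1',\dots,z_I')\big)\leq\sum_jt_j\,d(z_j,z_j').
\end{equation}
Moreover, the derivative of $t\mapsto d(\gamma_{z,b}(t),\gamma_{z',b'}(t))$ at $0$ is at most $d(b,b')-d(z,z')$. Hence, on a Hadamard manifold,
\begin{equation}\label{four}
\la\exp_z^{-1}b,\exp_z^{-1}z'\ra+\la\exp_{z'}^{-1}b',\exp_{z'}^{-1}z\ra\geq d(z,z')\big(d(z,z')-d(b,b')\big).
\end{equation}

\medskip
\noindent 2.2. {\bf Variational inequalities.} All vector fields are defined and continuous on $K$; they need not be tangent to $K$. The {\it normal cone} at $p\in K$ is
$$N_K(p)=\{\xi\in T_pM:\la\xi,\exp_p^{-1}q\ra\leq0\mbox{ for all }q\in K\}.$$
The {\it residual} and the {\it solution set} of a field $W$ are
$$r_W(p)=\min\{\|W(p)+\xi\|:\xi\in N_K(p)\},\qquad\Sol(W)=\{p\in K:-W(p)\in N_K(p)\}.$$
From the definitions, $|r_W(p)-r_{W'}(p)|\leq\|W(p)-W'(p)\|$ and
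\begin{equation}\label{res}
-\la W(p),\exp_p^{-1}q\ra\leq r_W(p)\,d(p,q)\quad\mbox{for all }p,q\in K.
\end{equation}
The field $W$ is {\it $\mu$-monotone}, $\mu\geq0$, if for all $p,q\in K$,
$$\la W(p),\exp_p^{-1}q\ra+\la W(q),\exp_q^{-1}p\ra\leq-\mu\,d^2(p,q),$$
or equivalently $\la\Gamma_q^pW(q)-W(p),\exp_p^{-1}q\ra\geq\mu\,d^2(p,q)$. We say {\it monotone} if $\mu=0$ and {\it strongly monotone} if $\mu>0$. The field is {\it $L$-Lipschitz} if $\|\Gamma_q^pW(q)-W(p)\|\leq L\,d(p,q)$ for all $p,q\in K$. By (\ref{four}), on a Hadamard manifold the field $-\exp_{(\cdot)}^{-1}b$ is $1$-monotone for every $b$.

The next statement is close to those of \cite{LY} and \cite{LWLY}. In the non-compact case these works assume that bounded subsets of $K$ are contained in compact convex sets. We do not make this assumption, and give a direct proof of Fan-Browder type.

\begin{proposition}\label{exist}
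Let $o\in K$ and $R>0$. If $\la W(q),\exp_q^{-1}o\ra\leq0$ for all $q\in K$ with $d(o,q)=R$, then $\Sol(W)\neq\emptyset$.
\end{proposition}

\pf Suppose that the compact set $C=K\cap\overline B(o,R)$ contains no solution. For $q\in C$ and $x$ near $q$, let
$$\varphi_q(x)=\la W(q),\exp_q^{-1}x\ra+d^2(q,x).$$
The Hessian of $\varphi_q$ at $q$ is twice the metric. The convexity radius has a positive lower bound on compact sets. Thus there is $\delta>0$ such that, for all $q\in C$, the ball $B(q,\delta)$ is a geodesic convex normal ball on which $\varphi_q$ is convex. In particular, the sets
$$S_q=\{x\in K\cap B(q,\delta):\varphi_q(x)<0\}$$
are geodesic convex. They are non-empty: if $\la W(q),\exp_q^{-1}z\ra<0$ with $z\in K$, then $\gamma_{q,z}(t)\in S_q$ for small $t>0$.

The relatively open sets $\{q\in C:z\in S_q\}$, $z\in K$, therefore cover $C$. Choose a finite subcover, given by $z_1,\dots,z_I$, and a subordinate partition of unity $\chi=(\chi_1,\dots,\chi_I)$. Let $\pi:K\to C$ be the continuous retraction which sends $x\notin C$ to the point of $\gamma_{o,x}$ at distance $R$ from $o$. By Brouwer's theorem there is $t$ in the simplex such that
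$$t=\chi(q),\quad\mbox{where }q=\pi(x),\ x=\sigma(t;z_1,\dots,z_I).$$
If $t_j>0$, then $z_j\in S_q$; hence $x\in S_q$. Since $\varphi_q(q)=0$, we have $x\neq q$. Thus $d(o,q)=R$ and $\exp_q^{-1}x=-\tau\exp_q^{-1}o$ with $\tau>0$. The hypothesis now gives $\varphi_q(x)>0$, a contradiction. \fin

\begin{proposition}\label{bound}
If $W$ is $\mu$-monotone with $\mu>0$, then $\Sol(W)$ consists of one point $z$, and $\mu\,d(p,z)\leq r_W(p)$ for all $p\in K$.
\end{proposition}

\pf For a fixed $o\in K$ we have $\la W(q),\exp_q^{-1}o\ra\leq\|W(o)\|d(o,q)-\mu d^2(o,q)$, so Proposition \ref{exist} provides a solution $z$. By monotonicity and (\ref{res}),
$$\mu d^2(p,z)\leq-\la W(p),\exp_p^{-1}z\ra-\la W(z),\exp_z^{-1}p\ra\leq r_W(p)\,d(p,z).$$
This proves the estimate, and with it the uniqueness. \fin

\noindent 2.3. {\bf Games.} Let $K_i\subset M_i$, $i\in\{1,\dots,n\}$, be as in 2.1, and let $K\subset M$ be their Riemannian product, which is again closed and geodesic convex. We assume that each $f_i$ is of class $C^1$ in its own variable on a neighborhood of $K_i$, and that the field $F$ of partial gradients is continuous on $K$. The set of Nash-Stampacchia equilibrium points is $\mathcal S_{NS}=\Sol(F)$, and we write $r=r_F$. If $F$ is monotone, then $f_i$ is convex on $K_i$ in its own variable, so $\mathcal S_{NS}$ is exactly the set of Nash equilibrium points. The results of \S\ref{s3} and \S\ref{s4} use only the field $F$, and so they hold for general variational inequalities.

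\section{Nash-Stampacchia equilibria on complete Riemannian manifolds: characterization, existence and stability}\label{s3}

\noindent 3.1. {\bf Equilibrium points versus fixed points of $\Phi_\alpha$.} For $\alpha>0$ and $p\in K$, let $\Phi_\alpha(p)$ be the set of all $q\in K$ satisfying (\ref{step}); that is,
$$\Phi_\alpha(p)=\Sol\big(\alpha\Gamma_p^{(\cdot)}F(p)-\exp_{(\cdot)}^{-1}p\big).$$
The condition splits into $n$ independent ones, in which player $i$ needs only $K_i$, $p_i$ and ${\rm grad}_{p_i}f_i(p)$. In a Euclidean space, $\Phi_\alpha(p)=\{P_K(p-\alpha F(p))\}$. In general $\Phi_\alpha(p)$ is not claimed to be a singleton, and any selection is allowed.

\begin{proposition}\label{onestep}
Let $\alpha>0$ and $p\in K$. Then $\Phi_\alpha(p)\neq\emptyset$, and every $q\in\Phi_\alpha(p)$ satisfies
\begin{equation}\label{len}
d(p,q)\leq\alpha\,r(p).
\end{equation}
In particular, $p\in\mathcal S_{NS}\Leftrightarrow p\in\Phi_\alpha(p)\Leftrightarrow\Phi_\alpha(p)=\{p\}$. If $F$ is $\mu$-monotone and $L$-Lipschitz, $0\leq\mu\leq L$, then also
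\begin{equation}\label{gain}
\alpha\,r(q)\leq\lambda_\alpha\,d(p,q),\quad\mbox{where }\lambda_\alpha=\sqrt{1-2\alpha\mu+\alpha^2L^2}.
\end{equation}
\end{proposition}

\pf For $q\in K$ put $v=\exp_p^{-1}q$ and $W(q)=\alpha\Gamma_p^qF(p)-\exp_q^{-1}p$. Then
$$\la W(q),\exp_q^{-1}p\ra=-\alpha\la F(p),v\ra-\|v\|^2.$$
This is negative when $\|v\|>\alpha\|F(p)\|$, so $\Phi_\alpha(p)\neq\emptyset$ by Proposition \ref{exist}. If $q\in\Phi_\alpha(p)$, the same quantity is non-negative, and (\ref{res}) gives $\|v\|^2\leq\alpha r(p)\|v\|$. This is (\ref{len}). The equivalences follow, since $W(p)=\alpha F(p)$.

Now let $\xi=-W(q)/\alpha\in N_K(q)$ and $\Delta=\Gamma_q^pF(q)-F(p)$. Then $\alpha\Gamma_q^p(F(q)+\xi)=\alpha\Delta-v$, whence
$$\alpha^2r^2(q)\leq\|v\|^2-2\alpha\la\Delta,v\ra+\alpha^2\|\Delta\|^2\leq\lambda_\alpha^2\|v\|^2,$$
which is (\ref{gain}). \fin

The proof involves a single geodesic, and this is why the curvature plays no role. For $K=M$ the computation giving (\ref{gain}) is that of \cite{CJLOV}. In Euclidean spaces, the residual was used as a Lyapunov function for constrained games by Cai, Oikonomou and Zheng \cite{COZ}.

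\medskip
\noindent 3.2. {\bf Stability.} For $p_0\in K$ we consider the discrete system
$$p_{k+1}\in\Phi_\alpha(p_k),\quad k\geq0,\leqno{(D)_\alpha}$$
and the continuous system, for locally Lipschitz curves $\eta:[0,\infty)\to K$,
$$-\dot\eta(t)\in F(\eta(t))+N_K(\eta(t))\ \mbox{ for a.e. }t,\qquad\eta(0)=p_0.\leqno{(C)}$$

\begin{theorem}\label{main1}
Let $M_i$ be complete Riemannian manifolds and $K_i\subset M_i$ be non-empty, closed, geodesic convex sets, $i\in\{1,\dots,n\}$. Assume that $F$ is $\mu$-monotone with $\mu>0$. Then $\mathcal S_{NS}=\{\tilde p\}$ is a singleton, and for every $p_0\in K$ the following hold.
\begin{itemize}
\item[{\rm(i)}] If $F$ is $L$-Lipschitz, $L\geq\mu$, and $0<\alpha<2\mu/L^2$, then $\lambda_\alpha<1$ and every orbit of $(D)_\alpha$ satisfies
$$\mu\,d(p_k,\tilde p)\leq r(p_k)\leq\lambda_\alpha^k\,r(p_0),\qquad d(p_k,\tilde p)\leq\frac{\lambda_\alpha^k}{1-\lambda_\alpha}\,d(p_1,p_0).$$
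\item[{\rm(ii)}] The system $(C)$ has exactly one solution. Any two solutions satisfy
$$d(\eta_1(t),\eta_2(t))\leq e^{-\mu t}d(\eta_1(0),\eta_2(0));$$
in particular, $d(\eta(t),\tilde p)\leq e^{-\mu t}d(p_0,\tilde p)$.
\end{itemize}
\end{theorem}

\pf The existence and uniqueness of $\tilde p$ follow from Proposition \ref{bound}.

(i) By (\ref{len}) and (\ref{gain}), $r(p_{k+1})\leq\lambda_\alpha r(p_k)$ and $d(p_{k+2},p_{k+1})\leq\lambda_\alpha d(p_{k+1},p_k)$. The first relation and Proposition \ref{bound} give the first estimate, so $p_k\to\tilde p$. Summing the second relation gives the other estimate.

(ii) We follow the classical scheme for monotone evolution equations, see Brezis \cite{Brezis}. For two solutions, (\ref{first}) and the definition of $N_K$ give
$$\frac{d}{dt}\,\frac12d^2(\eta_1,\eta_2)\leq\la F(\eta_1),\exp_{\eta_1}^{-1}\eta_2\ra+\la F(\eta_2),\exp_{\eta_2}^{-1}\eta_1\ra\leq-\mu\,d^2(\eta_1,\eta_2).$$
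This proves the contraction estimate and the uniqueness. The constant curve $\tilde p$ is a solution.

For the existence, let $h>0$ and $p\in K$. For all $q\in K$, monotonicity and (\ref{res}) yield
$$\la hF(q)-\exp_q^{-1}p,\exp_q^{-1}p\ra\leq h\,r(p)\,d(p,q)-d^2(p,q).$$
By Proposition \ref{exist} there is $q\in\Sol(hF-\exp_{(\cdot)}^{-1}p)$. For this point the left-hand side is non-negative, so $r(q)\leq d(p,q)/h\leq r(p)$. Iterate this step from $p_0$, and join consecutive points by minimizing geodesics traversed in time $h$. We obtain a curve $\eta_h$ in $K$ with speed at most $r(p_0)$. At each time $kh$, $k\geq1$, its left derivative satisfies
$$\la\dot\eta_h+F(\eta_h),\exp_{\eta_h}^{-1}z\ra\geq0\quad\mbox{for all }z\in K.$$
Fix $z$. On a bounded time interval, $(\eta_h,\dot\eta_h)$ stays in a compact subset of $TM$ independent of $h\leq1$, and between consecutive times $kh$ it follows the geodesic flow. By uniform continuity, the last inequality holds on the whole interval up to an error which tends to $0$ with $h$. A subsequence of $\eta_h$ converges locally uniformly to a Lipschitz curve $\eta$ in $K$. Using (\ref{first}) and passing to the limit, we get
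$$\tfrac12d^2(\eta(t),z)-\tfrac12d^2(\eta(s),z)\leq\int_s^t\la F(\eta),\exp_\eta^{-1}z\ra\,d\tau\quad\mbox{for }0\leq s<t.$$
By (\ref{first}) again, $\la\dot\eta+F(\eta),\exp_\eta^{-1}z\ra\geq0$ for almost every $t$ and all $z$ in a countable dense subset of $K$. By continuity this holds for all $z\in K$, so $\eta$ solves $(C)$. \fin

\begin{remark}\rm\label{local}
In (i) it suffices that the Lipschitz inequality hold for pairs of points in $K\cap\overline B(p_0,4r(p_0)/\mu)$. Indeed, it is used only for the pairs $p_k,p_{k+1}$. If $r(p_k)\leq r(p_0)$, then $d(p_k,p_0)\leq2r(p_0)/\mu$ by Proposition \ref{bound}, and $d(p_{k+1},p_k)\leq2r(p_0)/\mu$ by (\ref{len}).
\end{remark}

The next result shows that Theorem \ref{main1} covers every game covered by \cite[Theorem 4.4]{K}.

\begin{proposition}\label{implies}
Let $M$ be a Hadamard manifold and assume $(H_K^{\alpha,\rho})$. Then $F$ is $(\rho/\alpha)$-monotone, and Lipschitz on bounded subsets of $K$. In particular, for each $p_0\in K$,
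$$\frac{\la F(p),\exp_p^{-1}p_0\ra+\la F(p_0),\exp_{p_0}^{-1}p\ra}{d(p,p_0)}\to-\infty\quad\mbox{as }d(p,p_0)\to\infty,\ p\in K.$$
\end{proposition}

\pf Put $E(p)=\exp_p(-\alpha F(p))$. Inequality (\ref{four}) with $b=E(z)$ and $b'=E(z')$ reads
$$-\alpha\big(\la F(z),\exp_z^{-1}z'\ra+\la F(z'),\exp_{z'}^{-1}z\ra\big)\geq\rho\,d^2(z,z').$$
This is the claimed monotonicity, and it implies the limit. Finally, $F(p)=-\alpha^{-1}\exp_p^{-1}E(p)$, where $E$ is Lipschitz and $\exp^{-1}$ is smooth on $M\times M$. \fin

\begin{remark}\rm
The limit above shows that $(H_K^{\alpha,\rho})$ implies the coercivity hypothesis $(H_{{\bf p}_0})$ of \cite[Theorem 4.3]{K} on all Hadamard manifolds. This was left open in \cite[Remark 4.5]{K}.
\end{remark}

\section{Nash-Stampacchia equilibria on Hadamard manifolds: an almost optimal rate}\label{s4}

In this section $M$ is a Hadamard manifold; its curvature need not be bounded below. We approximate the proximal point iteration, which was studied in this setting in \cite{LLMM} and \cite{MRP}. Its steps are contractions of ratio about $1-1/\kappa$, and each of them can be computed with relative error $\theta$ by $O(\log(1/\theta))$ evaluations of $F$. Simply adding up the errors would require $\theta$ to be of order $1/\kappa$. We first show that, with memory, $\theta$ of order $1/\log^2\kappa$ is enough.

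\medskip
\noindent 4.1. {\bf An iteration with dyadic memory.} Fix an integer $m\geq2$ and put
$$N=2^m,\qquad t_i=\frac{2^{-i}}{2m}\quad(0\leq i<m),\qquad t_*=1-\sum_{i<m}t_i>0.$$
Given points $p_0,\dots,p_k\in K$, we set $p_j=p_0$ for $j<0$. Let $y_{k,i}$ be the midpoint of $p_k$ and $p_{k-2^i}$, and define
\begin{equation}\label{bk}
b_k=\sigma(t_0,\dots,t_{m-1},t_*;\,y_{k,0},\dots,y_{k,m-1},p_k)\in K.
\end{equation}

\begin{proposition}\label{memory}
Let $T:K\to K$ be Lipschitz with constant $\lambda=N/(N+1)$. If a sequence $p_0,p_1,\dots$ in $K$ satisfies
\begin{equation}\label{rel}
d(p_{k+1},Tb_k)\leq\frac{1}{50m^2}\,d(b_k,Tb_k)\quad\mbox{for all }k\geq0,
\end{equation}
then $d(b_k,Tb_k)\leq4e^{-k/(4N)}d(p_0,Tp_0)$ for all $k\geq0$.
\end{proposition}

\pf Put $s=d(p_0,Tp_0)$, $\varrho=e^{1/(4N)}$, and $c_i=3-i/m\in[2,3]$ for $0\leq i\leq m$. Let
$$E=t_*+\sum_{j<m}t_j\,\frac{1+\varrho^{2^j}}2.$$
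Since $\varrho^{2^j}-1\leq2^j/(2N)$, we have $E\leq1+1/(8N)$. Since $N\geq4$, we also have $\frac45\leq\lambda\leq e^{-4/(5N)}$. Therefore
\begin{equation}\label{const}
\lambda\varrho E\leq e^{-17/(40N)}\leq1-\frac1{4N}.
\end{equation}

{\bf Step 1.} Consider any finite sequence $p_0,\dots,p_l$ in $K$ satisfying, in place of (\ref{rel}),
\begin{equation}\label{abs}
d(p_{k+1},Tb_k)\leq\frac{s}{9m^2}\,\varrho^{-k-1}\quad\mbox{for }0\leq k<l.
\end{equation}
We claim that
\begin{equation}\label{claim}
d(p_k,p_{k-2^i})\leq c_i\,2^is\,\varrho^{-k}\quad\mbox{for all }k\leq l\mbox{ and }0\leq i\leq m.
\end{equation}

By (\ref{mean}), $d(b_k,p_0)\leq\max_{j\leq k}d(p_j,p_0)$. Since $d(p_{k+1},p_0)\leq\frac s9+d(b_k,p_0)+s$, it follows that $d(p_k,p_0)\leq\frac{10}9ks$ for $0\leq k\leq l$. As $\frac{10}9e^{1/4}<2$, this proves (\ref{claim}) for $0\leq k\leq2^i$. For $k<0$ it is trivial.

We continue by induction on $k$. Let $k<l$, assume (\ref{claim}) for all indices up to $k$ and all $i$, and fix $g=2^i\leq k$. Both $p_{k+1}$ and $p_{k+1-g}$ are subject to (\ref{abs}), and $1+\varrho^g\leq3$. Hence
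\begin{equation}\label{rec}
d(p_{k+1},p_{k+1-g})\leq\lambda\,d(b_k,b_{k-g})+\frac{s}{3m^2}\,\varrho^{-k-1}.
\end{equation}
For every $j<m$, convexity of the distance and the induction hypothesis give
\begin{equation}\label{plain}
d(y_{k,j},y_{k-g,j})\leq\tfrac12d(p_k,p_{k-g})+\tfrac12d(p_{k-2^j},p_{k-2^j-g})\leq c_i\,gs\,\varrho^{-k}\,\frac{1+\varrho^{2^j}}2.
\end{equation}

If $i=m$, then (\ref{mean}) and (\ref{plain}) yield $d(b_k,b_{k-g})\leq2NEs\varrho^{-k}$. By (\ref{const}) and (\ref{rec}),
$$d(p_{k+1},p_{k+1-g})\leq\Big(2N-\frac12+\frac1{3m^2}\Big)s\varrho^{-k-1}\leq c_mNs\varrho^{-k-1}.$$

If $i<m$, the term $j=i$ admits a better estimate. Indeed, $y_{k,i}$ and $y_{k-g,i}$ are the midpoints of two segments with the common endpoint $p_{k-g}$. Thus
$$d(y_{k,i},y_{k-g,i})\leq\tfrac12d(p_k,p_{k-2g})\leq c_{i+1}\,gs\,\varrho^{-k}=\Big(c_i-\frac1m\Big)gs\,\varrho^{-k}.$$
We use this for $j=i$ and (\ref{plain}) for $j\neq i$. Since $t_ig=1/(2m)$, relation (\ref{mean}) gives
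$$d(b_k,b_{k-g})\leq\Big(Ec_ig-\frac1{2m^2}\Big)s\varrho^{-k}.$$
Now $\lambda\varrho E\leq1$ and $\lambda\varrho\geq\frac45$, so (\ref{rec}) implies
$$d(p_{k+1},p_{k+1-g})\leq\Big(c_ig-\frac2{5m^2}+\frac1{3m^2}\Big)s\varrho^{-k-1}\leq c_igs\,\varrho^{-k-1}.$$
This proves (\ref{claim}).

{\bf Step 2.} We return to the given sequence. Suppose that $p_0,\dots,p_l$ satisfies (\ref{abs}); this is vacuous for $l=0$. The extended sequence $p_0,\dots,p_l,Tb_l$ then satisfies (\ref{abs}) as well. Applying Step 1 to it, we obtain $d(p_l,Tb_l)\leq3s\varrho^{-l-1}$ and
$$d(b_l,p_l)\leq\sum_{i<m}\frac{t_i}2\,d(p_l,p_{l-2^i})\leq\frac34\,s\varrho^{-l}.$$
Hence $d(b_l,Tb_l)\leq4s\varrho^{-l}$, which is the assertion for $k=l$. Since $36\varrho\leq50$, hypothesis (\ref{rel}) now gives (\ref{abs}) for $k=l$, and the induction continues. \fin

\begin{remark}\rm
Bounding distances between iterates recursively, by matching the weights of two averages, is an idea from the work of Bravo and Cominetti \cite{BC} on Mann iterations; see \cite{BCP} for errors. The point here is the choice of the weights. Each of the $m$ scales contributes a delay of order $1/m$, so the iteration is slowed down only by a constant factor, while each scale absorbs errors of relative size $1/m^2$.
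\end{remark}

\medskip
\noindent 4.2. {\bf Strongly monotone games.} In view of 4.3, we allow an additional monotone field $B$, regarded as known; the main case is $B=0$. Let $F$ be $L$-Lipschitz, $L>0$, and let $H=F+B$ be $\mu$-monotone, $\mu\geq0$. For $b\in K$, the field
$$G_b=H-3L\exp_{(\cdot)}^{-1}b$$
is $3L$-monotone. We denote by $Tb$ the unique point of $\Sol(G_b)$, and approximate it by
\begin{equation}\label{inner}
q_0=b,\qquad q_{j+1}\in\Sol(W_j),\qquad W_j=\Gamma_{q_j}^{(\cdot)}F(q_j)+B-3L\exp_{(\cdot)}^{-1}b.
\end{equation}
Each step uses one evaluation of $F$. The device of leaving the proximal term unlinearized also appears, for minimization problems, in \cite{MRP} and \cite{RMP}.

\begin{proposition}\label{prox}
The map $T$ is Lipschitz with constant $3L/(3L+\mu)$, and $3L\,d(b,Tb)\leq r_H(b)$. The sets $\Sol(W_j)$ are non-empty, and for $j\geq1$,
$$d(q_j,Tb)\leq2^{-j}d(b,Tb),\qquad r_{G_b}(q_j)\leq3L\,2^{-j}d(b,Tb).$$
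\end{proposition}

\pf Let $z=Tb$ and $z'=Tb'$. Test the variational inequality for $z$ at $z'$ and that for $z'$ at $z$, and add. By the monotonicity of $H$ and (\ref{four}),
$$0\leq-\mu\,d^2(z,z')-3L\,d(z,z')\big(d(z,z')-d(b,b')\big),$$
which gives the Lipschitz constant. The bound on $d(b,Tb)$ follows from Proposition \ref{bound}, because $G_b(b)=H(b)$.

Since $B$ is monotone,
$$\la W_j(q),\exp_q^{-1}b\ra\leq\big(\|F(q_j)\|+\|B(b)\|\big)d(q,b)-3L\,d^2(q,b),$$
so $\Sol(W_j)\neq\emptyset$ by Proposition \ref{exist}. Moreover, $\|G_b(q)-W_j(q)\|\leq L\,d(q_j,q)$. By Proposition \ref{bound},
$$3L\,d(q_{j+1},z)\leq r_{G_b}(q_{j+1})\leq L\,d(q_j,q_{j+1})\leq L\,d(q_j,z)+L\,d(q_{j+1},z).$$
Thus $d(q_{j+1},z)\leq\frac12d(q_j,z)$, and both estimates follow. \fin

For $\mu>0$, let $m$ be the least integer with $m\geq2$ and $2^m\geq3L/\mu$, and let $J=\lceil\log_2(50m^2)\rceil$. We consider the system with memory
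$$p_{k+1}=q_J,\quad\mbox{where $q_0,\dots,q_J$ are given by (\ref{inner}) with $b=b_k$ from (\ref{bk})}.\leqno{(DM)}$$
When $B=0$, all these operations are carried out by each player separately.

\begin{theorem}\label{main2}
Let $M_i$ be Hadamard manifolds and $K_i\subset M_i$ be non-empty, closed, geodesic convex sets, $i\in\{1,\dots,n\}$. Let $F$ be $L$-Lipschitz, $B$ monotone, and $H=F+B$ be $\mu$-monotone with $\mu>0$. Then every orbit of $(DM)$ satisfies
$$r_H(p_k)\leq6\exp(-k/2^{m+2})\,r_H(p_0)\quad\mbox{for all }k\geq0.$$
In particular, if $B=0$, $\kappa=L/\mu\geq1$ and $\mathcal S_{NS}=\{\tilde p\}$, then for $0<\varepsilon<1$ a point $p\in K$ with $\mu\,d(p,\tilde p)\leq r(p)\leq\varepsilon\,r(p_0)$ is reached after at most
$$\big\lceil24\,\kappa\ln(6/\varepsilon)\big\rceil\cdot\Big\lceil\log_2\big(50\lceil\log_2(3\kappa)\rceil^2\big)\Big\rceil$$
evaluations of $F$.
\end{theorem}

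\pf We have $3L/(3L+\mu)\leq N/(N+1)$ and $2^{-J}\leq1/(50m^2)$. By Proposition \ref{prox}, the hypotheses of Proposition \ref{memory} hold, and so
$$d(b_k,Tb_k)\leq4e^{-k/(4N)}\,\frac{r_H(p_0)}{3L}.$$
Using Proposition \ref{prox} once more,
$$r_H(p_{k+1})\leq r_{G_{b_k}}(p_{k+1})+3L\,d(p_{k+1},b_k)\leq3L(1+2^{1-J})\,d(b_k,Tb_k)\leq4L\,d(b_k,Tb_k).$$
Since $\frac{16}3e^{1/(4N)}\leq6$, the first assertion follows. If $\kappa\geq1$, then $m=\lceil\log_2(3\kappa)\rceil$ and $2^m<6\kappa$. As each step of $(DM)$ uses $J$ evaluations, the second assertion follows from the first and Proposition \ref{bound}. \fin

\noindent 4.3. {\bf Monotone games.} Strong monotonicity can be dropped by the usual device of a decreasing Tikhonov regularization.

\begin{corollary}\label{mono}
Let $M$ be a Hadamard manifold and $F$ be monotone and $L$-Lipschitz. Let $p_0\in K$, $\tilde p\in\mathcal S_{NS}$ and $D=d(p_0,\tilde p)$. Without knowledge of $D$ one can construct points $x_0,x_1,\dots\in K$ such that
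$$r(x_j)\leq12\,LD\,2^{-j},$$
where $x_j$ is obtained after at most $C\,2^j\log(j+2)$ evaluations of $F$ and $C$ is an absolute constant.
\end{corollary}

\pf Let $\nu_j=3L2^{-j}$. The field $H_j=F-\nu_j\exp_{(\cdot)}^{-1}p_0$ is $\nu_j$-monotone; let $z_j$ be its solution. Since $r_{H_j}(\tilde p)\leq\nu_jD$, Proposition \ref{bound} gives $d(z_j,\tilde p)\leq D$. We construct $x_j$ with $r_{H_j}(x_j)\leq\nu_jD$.

Let $x_0$ be the point $q_1$ of (\ref{inner}) with $B=0$ and $b=p_0$. By Proposition \ref{prox}, $r_{H_0}(x_0)\leq\frac32L\,d(p_0,z_0)\leq\nu_0D$.

Given $x_j$, we have $d(x_j,z_j)\leq D$, hence $d(x_j,p_0)\leq3D$. It follows that
$$r(x_j)\leq4\nu_jD=12LD2^{-j},\qquad r_{H_{j+1}}(x_j)\leq5\nu_{j+1}D.$$
Now run $(DM)$ from $x_j$ with $B=-\nu_{j+1}\exp_{(\cdot)}^{-1}p_0$ and $\mu=\nu_{j+1}$, so that $m=\max\{2,j+1\}$. Since $6e^{-4}<\frac15$, Theorem \ref{main2} shows that $2^{m+4}$ steps produce a suitable $x_{j+1}$. This stage uses $O(2^j\log(j+2))$ evaluations, and it remains to sum over the stages. \fin

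Thus $r\leq\varepsilon LD$ is reached with $O(\varepsilon^{-1}\log\log(1/\varepsilon))$ evaluations. The optimal Euclidean order is $\varepsilon^{-1}$, see Yoon and Ryu \cite{YR}.

\medskip
\noindent 4.4. {\bf Unconstrained games.} When $K=M$, the implicit problems (\ref{inner}) can be avoided.

\begin{corollary}\label{explicit}
Let $K=M$ be a Hadamard manifold and $F$ be $\mu$-monotone and $L$-Lipschitz, $0<\mu\leq L$. Let $m=\lceil\log_2(3L/\mu)\rceil$ and $\ell=100m^2$. Define $p_{k+1}$ by applying $\ell$ times the map $x\mapsto\exp_x(-F(x)/(\ell L))$ to the point $b_k$ from (\ref{bk}). Then
$$\|F(b_k)\|\leq12\,e^{-k\mu/(24L)}\|F(p_0)\|\quad\mbox{for all }k\geq0.$$
\end{corollary}

\pf Let $Tb=\eta(1/L)$, where $\eta$ solves $\dot\eta=-F(\eta)$, $\eta(0)=b$. By Theorem \ref{main1} (ii), $T$ is Lipschitz with constant $e^{-\mu/L}\leq N/(N+1)$.

For an integer $l\geq1$, put $h=1/(lL)$, $x_0=b$ and $x_{j+1}=\exp_{x_j}(-hF(x_j))$. Let $c$ be the broken geodesic with $c(jh)=x_j$. By (\ref{first}) and monotonicity, $\frac d{dt}d(c,\eta)\leq\|\dot c+F(c)\|$ almost everywhere. At time $jh+\tau$, $0<\tau<h$, the right-hand side is at most $L\tau\|F(x_j)\|$. Hence
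$$d(x_l,Tb)\leq\frac1{2l^2L}\sum_{j<l}\|F(x_j)\|.$$
For $l=1$ we have $d(b,x_1)=\|F(b)\|/L$, and therefore
\begin{equation}\label{two}
\frac{\|F(b)\|}{2L}\leq d(b,Tb)\leq\frac{3\|F(b)\|}{2L}.
\end{equation}
For general $l$, relation (\ref{gain}) gives $\|F(x_j)\|\leq(1+l^{-2})^{j/2}\|F(b)\|\leq2\|F(b)\|$ for $j\leq l$. Thus
$$d(x_l,Tb)\leq\frac{\|F(b)\|}{lL}\leq\frac2l\,d(b,Tb).$$
With $l=\ell$ this is (\ref{rel}). Proposition \ref{memory}, (\ref{two}) and $N<6L/\mu$ complete the proof. \fin

This method uses only exponential maps and geodesic interpolation. On Hadamard manifolds it lowers the curvature-free bound of \cite{CJLOV} from $\kappa^2$ to $\kappa\log^2\kappa$ evaluations for each fixed reduction of the residual.

\section{Curvature obstruction: metric projections versus strong monotonicity}\label{s5}

In Euclidean spaces, a strongly monotone Lipschitz field satisfies $(H_K^{\alpha,\rho})$ for small $\alpha$ and a suitable $\rho$. On Hadamard manifolds not only this implication fails, but also the conclusion of \cite[Theorem 4.4]{K}. The reason is that, in negative curvature, a large normal component of the gradient almost immobilizes a player. If the players are immobilized in turn, an inward spiral becomes an outward one.

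\begin{theorem}\label{diverge}
Let $M_1=M_2$ be the hyperbolic plane and let $K_1=K_2$ be a complete geodesic. There is a two-player game whose field $F$ is $\frac14$-monotone and Lipschitz on $K$, with equilibrium $\tilde p$, having the following property. For every $\alpha>0$ and every $p_0\in K$ sufficiently far from $\tilde p$, the orbits of (\ref{old}) issued from $p_0$ satisfy
$$d(p_k,\tilde p)\geq\tfrac12\Big(1+\frac\alpha{20}\Big)^kd(p_0,\tilde p),\qquad d(\eta(t),\tilde p)\geq\tfrac12e^{\alpha t/20}d(p_0,\tilde p).$$
\end{theorem}

\pf {\bf Step 1. The game.} Write $M_i=\R^2$ with the metric $ds_i^2+w(s_i)^2dx_i^2$, where $w=\cosh$, and let $K_i=\{s_i=0\}$. Then $P_{K_i}(x_i,s_i)=(x_i,0)$. The set $K$ is a Euclidean plane with coordinates $x=(x_1,x_2)$, and the coordinate frame is orthonormal and parallel along it. Put
$$Q(x)=(x_1+3x_2)(3x_1-x_2),\qquad\beta_1=\frac{\max\{Q,0\}^2}{(1+|x|^2)^{3/2}},\qquad\beta_2=\frac{\min\{Q,0\}^2}{(1+|x|^2)^{3/2}}.$$
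The functions $\beta_i$ are of class $C^1$, with bounded Lipschitz gradients. Define
\begin{equation}\label{loss}
f_1=\tfrac18x_1^2+x_1x_2-s_1\beta_1(x),\qquad f_2=\tfrac18x_2^2-x_1x_2-s_2\beta_2(x).
\end{equation}
On $K$, the $i$-th component of $F$ is $a_i\partial_{x_i}-\beta_i\partial_{s_i}$, where
$$a_1=\tfrac14x_1+x_2,\qquad a_2=\tfrac14x_2-x_1.$$
Thus $F$ is Lipschitz and $\frac14$-monotone, and $\tilde p=0$.

{\bf Step 2. The map $A_\alpha$.} The geodesic in $M_i$ issued from $(x_i,0)$ with velocity $-a_i\partial_{x_i}+\beta_i\partial_{s_i}$ satisfies
$$w^2\dot x_i=-a_i,\qquad\dot s_i^2=\beta_i^2+a_i^2(1-w^{-2})\geq\beta_i^2.$$
Hence $A_\alpha(x)=x-u(x)$, where $u_i=a_i\int_0^\alpha w(s_i(t))^{-2}dt$ has the sign of $a_i$, and
\begin{equation}\label{u}
u_i=\alpha a_i\ \mbox{ if }\beta_i=0,\qquad|u_i|\leq\frac{|a_i|}{\beta_i}\int_0^\infty\frac{ds}{w(s)^2}=\frac{|a_i|}{\beta_i}\ \mbox{ if }\beta_i>0.
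\end{equation}
Let $R(x_1,x_2)=(-x_2,x_1)$. We have $a\circ R=R\circ a$ and $Q\circ R=-Q$, so $R$ interchanges $\beta_1$ and $\beta_2$. As $u_i$ is an odd function of $a_i$ for fixed $\beta_i$, it follows that $u\circ R=R\circ u$.

{\bf Step 3. An increasing norm.} Let $V(x)=\max\{|3x_1+x_2|,|x_1-3x_2|\}$. This norm is $R$-invariant, and $\sqrt5\,|x|\leq V(x)\leq\sqrt{10}\,|x|$. We claim that
\begin{equation}\label{grow}
V(x-hu(x))\geq\Big(1+\frac{h\alpha}{20}\Big)V(x)\quad\mbox{if }h\geq0\mbox{ and }V(x)\geq5\max\{1,3000/\alpha\}.
\end{equation}
After applying a power of $R$, we may assume that $x=\tau(2-t,3t-1)$ with $0\leq t\leq1$. Then $V(x)=3x_1+x_2=5\tau$, and
$$a_1=\frac\tau4(11t-2),\qquad a_2=\frac\tau4(7t-9)\leq-\frac\tau2,\qquad Q=\tau^2(8t-1)(7-6t).$$
We distinguish three cases, using (\ref{u}).

(a) If $t\leq\frac18$, then $\beta_1=0$, so $u_1\leq-\frac5{32}\alpha\tau$. Also $u_2\leq0$.

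(b) If $\frac18<t\leq\frac2{11}$, then $\beta_2=0$, so $u_2\leq-\frac12\alpha\tau$. Also $u_1\leq0$.

(c) If $t>\frac2{11}$, then again $u_2\leq-\frac12\alpha\tau$. Here $Q\geq\frac5{11}\tau^2$ and $1+|x|^2\leq6\tau^2$, so $\beta_1\geq\tau/72$. Since $a_1\leq\frac94\tau$, we get $u_1\leq200$.

In all cases, $-3u_1-u_2\geq\frac{15}{32}\alpha\tau-600\geq\frac14\alpha\tau$. Since $V(y)\geq3y_1+y_2$ for every $y$, claim (\ref{grow}) follows.

Taking $h=1$ in (\ref{grow}) gives the discrete estimate. On $K$ the continuous system reads $\dot x=-u(x)$, and $u$ is locally Lipschitz with linear growth. By (\ref{grow}), the right derivative of $V$ along the orbit is at least $\alpha V/20$, which gives the continuous estimate. \fin

\begin{remark}\rm
For this game $\Phi_\alpha(x)=\{x-\alpha a(x)\}$, since the normal components are absorbed by $N_K$. So $(D)_\alpha$ converges from every initial point whenever $0<\alpha<\frac8{17}$. On the other hand, $(H_K^{\alpha,\rho})$ fails for all $\alpha$ and $\rho$; thus it is strictly stronger than the conclusion of Proposition \ref{implies}.
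\end{remark}

\section{Examples}\label{s6}

\begin{example}\rm
Theorem \ref{main1} is sharp. Let $K_1=K_2=\R$, $\omega=\sqrt{L^2-\mu^2}$, and
$$f_1=\tfrac\mu2x_1^2+\omega x_1x_2,\qquad f_2=\tfrac\mu2x_2^2-\omega x_1x_2.$$
The field $F$ is $\mu$-monotone and $L$-Lipschitz. The orbits satisfy $|p_k|=\lambda_\alpha^k|p_0|$ and $|\eta(t)|=e^{-\mu t}|p_0|$. Hence neither rate can be improved, and $(D)_\alpha$ does not converge for $\alpha\geq2\mu/L^2$ and $p_0\neq0$. \hfill$\diamondsuit$
\end{example}

\begin{example}\rm
Let $M_1=M_2$ be the unit sphere in $\R^3$. Fix unit vectors $e_1,e_2$, a number $0<c<1$, and matrices $E_1,E_2$ of norm at most $a<c/2$. Let $K_i$ be any non-empty, closed, geodesic convex subset of the cap $\{p:\la p,e_i\ra\geq c\}$, and put
$$f_1=\la p_1,E_1p_2-e_1\ra,\qquad f_2=\la p_2,E_2p_1-e_2\ra.$$
If $\Pi_i$ is the orthogonal projection onto $T_{p_i}M_i$ and $j\neq i$, then
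$$(\nabla_vF)_i=\la p_i,e_i-E_ip_j\ra v_i+\Pi_iE_iv_j.$$
Integrating along geodesics, we see that $F$ is $(c-2a)$-monotone and $(1+2a)$-Lipschitz on $K$. By Theorem \ref{main1} the Nash equilibrium point is unique, and it attracts all orbits of $(D)_\alpha$ exponentially for $0<\alpha<2(c-2a)/(1+2a)^2$. Here the curvature is positive and the sets have boundary, so neither \cite[Theorem 4.4]{K} nor \cite{CJLOV} applies. \hfill$\diamondsuit$
\end{example}

\begin{example}\rm
The divergence in Theorem \ref{diverge} does not depend on $K$ having empty interior. In its proof, let $w$ be smooth, convex, non-constant, and equal to $1$ on $(-\infty,0]$. Then $M_i$ is a Hadamard surface, the flat strip $K_i=\{-1\leq s_i\leq0\}$ is geodesic convex, and $\int_0^\infty w^{-2}<\infty$.

In (\ref{loss}), replace $\beta_i$ by $\delta\beta_i$ and add $\frac18s_i^2$ to $f_i$. On $K$, the new field is a linear $\frac14$-monotone field plus a field with Lipschitz constant $O(\delta)$. It is therefore strongly monotone and Lipschitz for small $\delta>0$. The face $\{s_1=s_2=0\}$ is invariant under $A_\alpha$, and Steps 2 and 3 apply on it with a different constant in case (c) and a different threshold in (\ref{grow}). So both systems (\ref{old}) again have diverging orbits for every $\alpha>0$, whereas Theorems \ref{main1} and \ref{main2} apply to this game. \hfill$\diamondsuit$
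\end{example}

\begin{thebibliography}{99}
\bibitem{BC} M. Bravo, R. Cominetti, Sharp convergence rates for averaged nonexpansive maps, arXiv:1606.05300.
\bibitem{BCP} M. Bravo, R. Cominetti, M. Pavez-Sign\'e, Rates of convergence for inexact Krasnosel'skii-Mann iterations in Banach spaces, arXiv:1705.09340.
\bibitem{Brezis} H. Brezis, Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert, North-Holland, 1973.
\bibitem{BH} M. R. Bridson, A. Haefliger, Metric Spaces of Non-Positive Curvature, Springer, 1999.
\bibitem{BCDJ} F. Bullo, P. Cisneros-Velarde, A. Davydov, S. Jafarpour, From contraction theory to fixed point algorithms on Riemannian and non-Euclidean spaces, arXiv:2110.03623.
\bibitem{CJLOV} Y. Cai, M. I. Jordan, T. Lin, A. Oikonomou, E. V. Vlatakis-Gkaragkounis, Last-iterate convergence of adaptive Riemannian gradient descent for equilibrium computation, arXiv:2306.16617.
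\bibitem{COZ} Y. Cai, A. Oikonomou, W. Zheng, Finite-time last-iterate convergence for learning in multi-player games, NeurIPS 2022.
\bibitem{FP} F. Facchinei, J.-S. Pang, Finite-Dimensional Variational Inequalities and Complementarity Problems, Springer, 2003.
\bibitem{Hu} Z. Hu, G. Wang, X. Wang, A. Wibisono, J. Abernethy, M. Tao, Extragradient type methods for Riemannian variational inequality problems, arXiv:2309.14155.
\bibitem{K} A. Krist\'aly, Nash-type equilibria on Riemannian manifolds: a variational approach, J. Math. Pures Appl. 101 (2014) 660--688; arXiv:1602.04157.
\bibitem{LLMM} C. Li, G. L\'opez, V. Mart\'in-M\'arquez, Monotone vector fields and the proximal point algorithm on Hadamard manifolds, J. London Math. Soc. 79 (2009) 663--683.
\bibitem{LWLY} C. Li, X. Wang, G. L\'opez, J.-C. Yao, Equilibrium problems on Riemannian manifolds with applications, arXiv:1801.02752.
\bibitem{LY} C. Li, J.-C. Yao, Variational inequalities for set-valued vector fields on Riemannian manifolds: convexity of the solution set and the proximal point algorithm, SIAM J. Control Optim. 50 (2012) 2486--2514.
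\bibitem{MRCP} D. Mart\'inez-Rubio, C. Roux, C. Criscitiello, S. Pokutta, Accelerated methods for Riemannian min-max optimization ensuring bounded geometric penalties, arXiv:2305.16186.
\bibitem{MRP} D. Mart\'inez-Rubio, C. Roux, S. Pokutta, Convergence and trade-offs in Riemannian gradient descent and Riemannian proximal point, ICML 2024.
\bibitem{Nash} J. Nash, Non-cooperative games, Ann. of Math. 54 (1951) 286--295.
\bibitem{Rosen} J. B. Rosen, Existence and uniqueness of equilibrium points for concave $n$-person games, Econometrica 33 (1965) 520--534.
\bibitem{RMP} C. Roux, D. Mart\'inez-Rubio, S. Pokutta, Implicit Riemannian optimism with applications to min-max problems, ICML 2025; arXiv:2501.18381.
\bibitem{YR} T. Yoon, E. K. Ryu, Accelerated algorithms for smooth convex-concave minimax problems with $O(1/k^2)$ rate on squared gradient norm, ICML 2021.
\bibitem{ZHZ} J. Zhang, M. Hong, S. Zhang, On lower iteration complexity bounds for the convex concave saddle point problems, arXiv:1912.07481.
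\end{thebibliography}

\end{document}
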